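\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\wsec}{\overline{\sec}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{Positive weighted sectional curvature on exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any homotopy sphere of dimension at least five, we construct in every conformal class a metric of positive weighted sectional curvature. This answers in the negative the question of Kennard and Wylie whether a closed manifold with positive weighted sectional curvature must admit positive sectional curvature: it need not even admit positive scalar curvature. The weighted curvature of our examples is moreover pointwise $\delta$-pinched for any prescribed $\delta<1/2$, so the differentiable sphere theorem of Brendle and Schoen does not extend to manifolds with density.
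\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

A manifold with density is a Riemannian manifold $(M^n,g)$ together with a smooth function $f$. Wylie \cite{Wylie} associated two weighted sectional curvatures to such a pair. For an ordered orthonormal pair $(U,V)$, they are
\begin{align}
\sec_f(U,V) &\equiv \sec_g(U,V)+\Hess_g f(U,U), \label{e:sec-f}\\
\wsec_f(U,V) &\equiv \sec_g(U,V)+\Hess_g f(U,U)+df(U)^2. \label{e:wsec-f}
\end{align}
The first one also makes sense for a vector field $X$ in place of $\nabla f$, and is then denoted by $\sec_X$. The second one is the sectional curvature of the torsion-free connection
\begin{equation}
\nabla^f_YZ\equiv\nabla_YZ-df(Y)Z-df(Z)Y,
\end{equation}
see \cite{WY,KWY}. Following Kennard and Wylie \cite{KW}, we say that $(M,g)$ has \textit{positive weighted sectional curvature} if $\sec_X>0$ for some $X$, or $\wsec_f>0$ for some $f$.

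Much of the classical theory of positive curvature holds under this assumption. There are weighted versions of the theorems of Synge, Weinstein and Frankel, of Wilking's connectedness lemma, and of the Grove-Searle classification in maximal symmetry rank \cite{Wylie,KW,KWY}. Under global pinching conditions involving $f$, there are also versions of the topological quarter-pinched sphere theorem \cite{WyliePinching,KWY}. See \cite{EP,Xu} for recent developments. In view of such results, Kennard and Wylie raised the question whether a closed manifold with positive weighted sectional curvature always admits a metric of positive sectional curvature. The examples in \cite{KW} show that the given metric need not be positively curved, but they live on manifolds which carry other metrics that are.

The corresponding question for Ricci curvature is due to Wei and Wylie \cite{WW}. Reiser and Tripaldi \cite{RT} developed surgery techniques for the condition $\Ric+\Hess f>0$, and Li \cite{Li} recently answered that question by showing that every homotopy sphere of dimension at least seven satisfies this condition. These results concern a trace of the curvature. Our goal in this paper is to control every weighted sectional curvature, both from below and from above.

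\begin{definition}\label{d:pinched}
Let $\delta\in(0,1]$. A pair $(g,f)$ is \textit{pointwise $\delta$-pinched} if at every point
\begin{equation}
0<\delta\cdot\max_{(U,V)}\wsec_f(U,V)\leq\min_{(U,V)}\wsec_f(U,V),
\end{equation}
where $(U,V)$ ranges over all ordered orthonormal pairs at that point.
\end{definition}

When $f$ is constant, the theorem of Brendle and Schoen \cite{BS} says that a closed simply connected manifold of dimension $n\geq4$ which is pointwise $\delta$-pinched for some $\delta>1/4$ is diffeomorphic to the standard sphere. Our main theorem shows that a density changes this completely.

\begin{theorem}\label{t:main}
Let $\Sigma^n$ be a smooth homotopy sphere with $n\geq5$, and let $0<\delta<1/2$. Then every conformal class on $\Sigma$ contains a metric $g$ for which there is a function $f\in C^\infty(\Sigma)$ with the following properties:
\begin{enumerate}
\item $\wsec_f>0$, so that $(\Sigma,g)$ has positive weighted sectional curvature.
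\item The pair $(g,f)$ is pointwise $\delta$-pinched.
\end{enumerate}
\end{theorem}

As in Li's work on the Ricci curvature question, an existence theorem on all homotopy spheres can be combined with a topological obstruction, here that of Hitchin \cite{Hitchin}.

\begin{corollary}\label{c:Hitchin}
For every $n\geq9$ with $n\equiv1,2\pmod 8$, there is a closed simply connected $n$-manifold which has positive weighted sectional curvature, pointwise $\delta$-pinched for any prescribed $\delta<1/2$, and which admits no metric of positive scalar curvature. In particular, it admits no metric of positive sectional curvature.
\end{corollary}

If one does not prescribe the conformal class or the pinching, an arbitrarily small part of the quadratic term in \eqref{e:wsec-f} is enough.

\begin{theorem}\label{t:small-mu}
Let $\Sigma^n$ be a smooth homotopy sphere with $n\geq5$, and let $\mu>0$. Then there are a metric $g$ and a smooth function $f$ on $\Sigma$ such that
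\begin{equation}\label{e:mu-positive}
\sec_g(U,V)+\Hess_g f(U,U)+\mu\cdot df(U)^2>0
\end{equation}
for every orthonormal pair $(U,V)$.
\end{theorem}

\begin{remark}
Our examples satisfy the second of the two alternatives in the definition of Kennard and Wylie. We do not reach the endpoint $\mu=0$ in Theorem~\ref{t:small-mu}, and we do not settle the variant of their question in which one assumes $\sec_X>0$. Note also that the pinching in Theorem~\ref{t:main} is pointwise, as in \cite{BS}. We make no claim about the global pinching conditions of \cite{WyliePinching,KWY}.
\end{remark}

\subsection{Outline of the proof}

Wylie observed in \cite{Wylie} that the positivity of $\wsec_f$ is preserved by the involution $(g,f)\mapsto(e^{-2f}g,-f)$. This involution fixes the intermediate metric $h=e^{-f}g$, and in Section~\ref{s:conformal} we express the weighted curvature in terms of $h$. The resulting formula has two features. Its part which is quadratic in $df$ lies between $\frac14|df|_h^2$ and $\frac12|df|_h^2$, and the second derivatives of $f$ enter only through the trace-free Hessian.

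We will therefore fix $h$ and take $f=S\cdot F$ for a large constant $S$. The quadratic part has size $S^2$ and dominates everything else where $dF\neq0$, which accounts for the constant $1/2$. At a critical point of $F$, the Hessian term has size $S$ and takes both signs unless $\Hess_hF$ is a multiple of $h$. This rules out saddle points, but it allows maxima as well as minima. In Section~\ref{s:pinched} we choose a Morse function with two critical points and a metric $h$ in the given conformal class, such that all error terms are bounded by a multiple of $|dF|_h^2$. This gives an estimate which is uniform up to the critical points, and proves Theorem~\ref{t:main}.

Theorem~\ref{t:small-mu} is proved in Section~\ref{s:small-mu} by a separate gluing construction. The exotic gluing map is placed in a disc which carries a strictly convex function. This disc is joined to a round cap by a long neck, along which the gradient of $f$ decays. We end in Section~\ref{s:remarks} with an application to spaces of metrics and some open questions.

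\section{Weighted curvature in a conformal class}
\label{s:conformal}

In this section, we fix our notation for homotopy spheres and derive the curvature formula on which Theorem~\ref{t:main} is based.

\subsection{Twisted spheres}
\label{ss:twisted}

Given $\varphi\in\Diff(S^{n-1})$, the \textit{twisted sphere} $\Sigma_\varphi$ is the union of two $n$-discs glued along their boundaries by $\varphi$. Equivalently, for any $T>0$, it is obtained from $(0,T)\times S^{n-1}$ by adding two points $p_-$ and $p_+$, with the charts
\begin{equation}\label{e:charts}
(t,y)\mapsto t\cdot\varphi(y)\in\dR^n \ \text{ near } p_-,\qquad (t,y)\mapsto(T-t)\cdot y\in\dR^n\ \text{ near } p_+.
\end{equation}
The function $-\cos(\pi t/T)$ is a Morse function on $\Sigma_\varphi$ whose only critical points are $p_\pm$. We will use the following two classical facts.

\begin{theorem}[\cite{Smale,KM}]\label{t:twisted}
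Every smooth homotopy sphere of dimension $n\geq5$ is diffeomorphic to a twisted sphere.
\end{theorem}

\begin{theorem}[\cite{Hitchin}, see also {\cite[Section~II.8]{LM}}]\label{t:alpha}
A closed spin manifold with nonzero $\alpha$-invariant admits no metric of positive scalar curvature. For every $n\geq9$ with $n\equiv1,2\pmod8$, there is a homotopy $n$-sphere with nonzero $\alpha$-invariant.
\end{theorem}

\subsection{The conformal formula}

When two metrics are conformal, we identify their orthonormal pairs by rescaling.

\begin{lemma}\label{l:conformal}
Let $h$ be a Riemannian metric, let $f$ be a smooth function, and set $g\equiv e^fh$. Then for every $h$-orthonormal pair $(U,V)$, the weighted curvature of $(g,f)$ is given by
\begin{align}\label{e:conformal}
\begin{split}
e^f\cdot\wsec_f(U,V)=\sec_h(U,V)&+\frac12\Big(\Hess_hf(U,U)-\Hess_hf(V,V)\Big)\\
&+\frac14\Big(|df|_h^2+df(U)^2+df(V)^2\Big).
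\end{split}
\end{align}
\end{lemma}

\begin{proof}
For a metric $g=e^{2\phi}h$, we have the standard identities
\begin{align}
\begin{split}
e^{2\phi}\sec_g(U,V)&=\sec_h(U,V)-\Hess_h\phi(U,U)-\Hess_h\phi(V,V)\\
&\quad+d\phi(U)^2+d\phi(V)^2-|d\phi|_h^2,
\end{split}\label{e:sec-change}\\
\Hess_gf&=\Hess_hf-d\phi\otimes df-df\otimes d\phi+\langle d\phi,df\rangle_h\cdot h.\label{e:hess-change}
\end{align}
Take $\phi=f/2$. Then \eqref{e:sec-change} becomes
\begin{align}\label{e:first-half}
\begin{split}
e^f\sec_g(U,V)=\sec_h(U,V)&-\frac12\Big(\Hess_hf(U,U)+\Hess_hf(V,V)\Big)\\
&+\frac14\Big(df(U)^2+df(V)^2-|df|_h^2\Big),
\end{split}
\end{align}
and \eqref{e:hess-change} becomes
\begin{equation}\label{e:second-half}
\Hess_gf+df\otimes df=\Hess_hf+\frac12|df|_h^2\cdot h.
\end{equation}
The $g$-unit vector in the direction of $U$ is $e^{-f/2}U$. Hence $e^f\cdot\wsec_f(U,V)$ is the sum of \eqref{e:first-half} and the value of \eqref{e:second-half} on $(U,U)$, which gives \eqref{e:conformal}.
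\end{proof}

Since $U$ and $V$ are orthonormal, the last term of \eqref{e:conformal} satisfies
\begin{equation}\label{e:quadratic}
\frac14|df|_h^2\leq\frac14\Big(|df|_h^2+df(U)^2+df(V)^2\Big)\leq\frac12|df|_h^2.
\end{equation}

\subsection{The model family}
\label{ss:model}

Let $\sigma$ be the unit round metric on $S^{n-1}$, let $h_0=dt^2+\sin^2t\cdot\sigma$ be the unit round metric on $S^n$, and let $F_0\equiv-\cos t$. Then $\Hess_{h_0}F_0=\cos t\cdot h_0$, so the Hessian term in \eqref{e:conformal} vanishes for $f=SF_0$. Thus for every $S\geq0$, the pair
\begin{equation}\label{e:model}
(g,f)=(e^{SF_0}h_0,SF_0)
\end{equation}
satisfies
\begin{equation}
1+\frac{S^2}{4}\sin^2t\leq e^f\cdot\wsec_f\leq1+\frac{S^2}{2}\sin^2t.
\end{equation}
In particular, it is pointwise $\frac12$-pinched. For large $S$, the curvature of $h_0$ matters only near the two poles. This is what allows us to change the metric, and the smooth structure, everywhere else.

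\section{Existence of pinched weighted metrics}
\label{s:pinched}

In this section we prove Theorem~\ref{t:main}. We first isolate the conditions on $h$ and $F$ that are needed, and then verify them in every conformal class on a twisted sphere.

\subsection{The uniform pinching estimate}

\begin{definition}\label{d:adapted}
A metric $h$ and a smooth function $F$ form an \textit{adapted pair} with constants $\kappa>0$ and $C_0\geq1$ if, for every $h$-orthonormal pair $(U,V)$,
\begin{gather}
\kappa-C_0|dF|_h^2\leq\sec_h(U,V)\leq2\kappa+C_0|dF|_h^2,\label{e:adapted-1}\\
\big|\Hess_hF(U,U)-\Hess_hF(V,V)\big|\leq2C_0|dF|_h^2.\label{e:adapted-2}
\end{gather}
\end{definition}

\begin{proposition}[Uniform pinching estimate]\label{p:pinching}
Let $(h,F)$ be an adapted pair with constants $\kappa$ and $C_0$. Then for every $S>8C_0$, the pair $(g,f)\equiv(e^{SF}h,SF)$ has $\wsec_f>0$ and is pointwise $\delta_S$-pinched, where
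\begin{equation}\label{e:delta-S}
\delta_S\equiv\frac{S-8C_0}{2S+8C_0}.
\end{equation}
\end{proposition}

\begin{proof}
We insert \eqref{e:quadratic}, \eqref{e:adapted-1} and \eqref{e:adapted-2} into \eqref{e:conformal}. Since $S>1$, we have $C_0+C_0S\leq2C_0S$, and therefore
\begin{equation}\label{e:two-sided}
\kappa+\Big(\frac{S^2}{4}-2C_0S\Big)|dF|_h^2\leq e^f\cdot\wsec_f(U,V)\leq2\kappa+\Big(\frac{S^2}{2}+2C_0S\Big)|dF|_h^2.
\end{equation}
Both bounds depend only on the point, and the lower bound is positive because $S>8C_0$. Moreover,
\begin{equation}
\frac{S^2}{4}-2C_0S=\delta_S\cdot\Big(\frac{S^2}{2}+2C_0S\Big),\qquad\kappa\geq\delta_S\cdot2\kappa.
\end{equation}
So the lower bound in \eqref{e:two-sided} is at least $\delta_S$ times the upper bound.
\end{proof}

\subsection{Construction of adapted pairs}

By compactness, the conditions in Definition~\ref{d:adapted} are only an issue near the critical points of $F$. We arrange them one at a time.

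\begin{lemma}\label{l:metric}
Let $(M,\hat h)$ be a Riemannian manifold and let $p_\pm\in M$ be two distinct points. Then there are a metric $h$ conformal to $\hat h$ and a constant $\kappa>0$ such that $\kappa\leq\sec_h\leq2\kappa$ in a neighborhood of $\{p_-,p_+\}$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ such that $|\sec_{\hat h}|<\kappa/2$ at both points. Let $\phi$ be a smooth function which satisfies
\begin{equation}
\phi=0,\qquad d\phi=0,\qquad\Hess_{\hat h}\phi=-\frac{3\kappa}{4}\cdot\hat h\qquad\text{at } p_\pm,
\end{equation}
and set $h\equiv e^{2\phi}\hat h$. By \eqref{e:sec-change}, we have $\sec_h=\sec_{\hat h}+3\kappa/2\in(\kappa,2\kappa)$ at $p_\pm$. The lemma follows by continuity.
\end{proof}

\begin{lemma}\label{l:function}
Let $h$ be any metric on a twisted sphere $\Sigma_\varphi$. Then there is a smooth function $F$, whose only critical points are $p_\pm$, such that \eqref{e:adapted-2} holds for some constant $C_0$.
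\end{lemma}

\begin{proof}
Let $\hat F$ be the Morse function from Subsection~\ref{ss:twisted}. We first modify it near its minimum $p_-$. After adding a constant, we may assume that $\hat F(p_-)=0$. Let $r\equiv d_h(p_-,\cdot)$. Since the minimum is nondegenerate, there are constants $c>0$ and $\rho>0$, with $3\rho$ smaller than the injectivity radius and than $\frac12d_h(p_-,p_+)$, such that
\begin{equation}
\hat F\geq cr^2\quad\text{and}\quad\partial_r\hat F>0\qquad\text{for } 0<r\leq3\rho.
\end{equation}
Let $\chi(r)$ be a smooth nondecreasing function with $\chi=0$ for $r\leq\rho$ and $\chi=1$ for $r\geq2\rho$. On the ball $B_{3\rho}(p_-)$, we replace $\hat F$ by
\begin{equation}
F\equiv\chi\cdot\hat F+(1-\chi)\cdot cr^2.
\end{equation}
For $0<r\leq3\rho$, we have
\begin{equation}
\partial_rF=\chi'\cdot(\hat F-cr^2)+\chi\cdot\partial_r\hat F+(1-\chi)\cdot2cr>0,
\end{equation}
so no critical point is created. We apply the same procedure to $-\hat F$ near $p_+$, and keep $F=\hat F$ elsewhere.

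In normal coordinates $x^1,\dots,x^n$ at $p_-$, we now have $F=c|x|^2$ near the origin, while $h_{ij}=\delta_{ij}+O(r^2)$ and $\Gamma_{ij}^k=O(r)$. Therefore
\begin{equation}
(\Hess_hF)_{ij}=2c\,\delta_{ij}-2c\sum_k\Gamma_{ij}^kx^k=2c\,h_{ij}+O(r^2),\qquad|dF|_h^2=4c^2r^2.
\end{equation}
This proves \eqref{e:adapted-2} near $p_-$, and the same computation applies near $p_+$. Outside these two neighborhoods, $|dF|_h$ has a positive lower bound and $\Hess_hF$ is bounded. So \eqref{e:adapted-2} holds everywhere after increasing $C_0$.
\end{proof}

\subsection{The proof of the main theorem}

By Theorem~\ref{t:twisted}, Theorem~\ref{t:main} is a consequence of the following more precise statement.

\begin{theorem}\label{t:precise}
Every conformal class on a twisted sphere $\Sigma_\varphi$ contains a metric $h$ which belongs to an adapted pair $(h,F)$. For all sufficiently large $S$, the pair $(e^{SF}h,SF)$ has positive weighted sectional curvature and is pointwise $\delta_S$-pinched, with
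\begin{equation}
\delta_S=\frac12-O(S^{-1})\quad\text{as } S\to\infty.
\end{equation}
\end{theorem}

\begin{proof}
Choose $h$ and $\kappa$ by Lemma~\ref{l:metric}, and then choose $F$ by Lemma~\ref{l:function}, so that \eqref{e:adapted-2} holds. Near $p_\pm$, the inequalities \eqref{e:adapted-1} hold by the choice of $h$. On the rest of $\Sigma_\varphi$, the curvature of $h$ is bounded and $|dF|_h$ has a positive lower bound, so they hold after increasing $C_0$. Hence $(h,F)$ is an adapted pair, and Proposition~\ref{p:pinching} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Hitchin}]
Apply Theorem~\ref{t:main} to the homotopy spheres in Theorem~\ref{t:alpha}.
\end{proof}

\section{Reducing the quadratic term}
\label{s:small-mu}

If we subtract $(1-\mu)\,df(U)^2$ from \eqref{e:conformal}, the quadratic part is still positive definite when $\mu>1/2$. So in this range, the metrics of Section~\ref{s:pinched} already satisfy \eqref{e:mu-positive} for large $S$. In this section we treat every $\mu>0$. Throughout, we fix $\mu$ and a twisted sphere $\Sigma_\varphi$ of dimension $n\geq3$. The metric will be assembled from a convex region $\{t\leq4\}$, a neck $\{4\leq t\leq L\}$ and a round cap $\{t\geq L\}$, where $L$ is chosen last.

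\subsection{Warped products}

Rotationally symmetric metrics with positive weighted curvature were studied in \cite{KW}. We will need the following form of the curvature conditions.

\begin{lemma}\label{l:warped}
Let $g=dt^2+b(t)^2\sigma$ and $f=f(t)$. Then \eqref{e:mu-positive} holds wherever the three functions
\begin{equation}\label{e:three}
P_1\equiv f''+\mu(f')^2-\frac{b''}{b},\qquad P_2\equiv\frac{f'b'-b''}{b},\qquad P_3\equiv\frac{1-(b')^2}{b^2}+\frac{f'b'}{b}
\end{equation}
are positive.
\end{lemma}

\begin{proof}
Let $K_1=-b''/b$ and $K_2=(1-(b')^2)/b^2$ be the radial and tangential sectional curvatures. Write $U=\cos\theta\cdot\partial_t+\sin\theta\cdot E$, where $E$ is a unit vector tangent to $S^{n-1}$. The eigenvalues of the Jacobi operator $R(\cdot,U)U$ on $U^\perp$ are $K_1$, with eigenvector in the span of $\partial_t$ and $E$, and $\cos^2\theta\cdot K_1+\sin^2\theta\cdot K_2$, on the orthogonal complement of this span. Also,
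\begin{equation}
\Hess_gf(U,U)+\mu\cdot df(U)^2=\cos^2\theta\cdot\big(f''+\mu(f')^2\big)+\sin^2\theta\cdot\frac{f'b'}{b}.
\end{equation}
Hence the left side of \eqref{e:mu-positive} is at least $\cos^2\theta\cdot P_1+\sin^2\theta\cdot\min\{P_2,P_3\}$.
\end{proof}

\subsection{The convex region}
\label{ss:convex}

Here we use the familiar observation that a large multiple of a strictly convex function absorbs any bounded curvature, compare the examples in \cite{WW,KW}.

Let $\sigma_t$ be a smooth family of metrics on $S^{n-1}$ with $\sigma_t=\varphi^*\sigma$ for $t\leq1$ and $\sigma_t=\sigma$ for $t\geq2$. Fix $A>0$ such that $\partial_t\sigma_t>-2A\sigma_t$. We choose a smooth function $b$ on $[0,4]$ with $b'>0$ and
\begin{equation}
b(t)=t\ \text{ near } 0,\qquad b'\geq A\cdot b\ \text{ on }[1,2],\qquad b'=\frac12\ \text{ on }[3,4].
\end{equation}
The metric $g\equiv dt^2+b^2\sigma_t$ is Euclidean near $p_-$ in the chart \eqref{e:charts}, so it is smooth on the disc $\{t\leq4\}$. The tensor
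\begin{equation}
\Hess_g\Big(\frac{t^2}{2}\Big)=dt^2+t\cdot\Big(bb'\sigma_t+\frac{b^2}{2}\partial_t\sigma_t\Big)
\end{equation}
equals $g$ near $p_-$ and is positive definite on the whole disc. By compactness, we can fix $\Lambda>0$ so large that $f\equiv\Lambda t^2/2$ satisfies $\sec_f>0$ on $\{t\leq4\}$. In particular, \eqref{e:mu-positive} holds there.

\subsection{The neck and the cap}

We first extend $f'$. Choose a smooth positive function $w$ on $[3,\infty)$ such that
\begin{equation}
w=\frac{1}{\Lambda t}\ \text{ on }[3,4],\qquad w'<\mu\ \text{ everywhere},\qquad w'=\frac{\mu}{2}\ \text{ for large } t.
\end{equation}
Then $y\equiv1/w$ agrees with $f'$ on $[3,4]$ and satisfies
\begin{equation}\label{e:y}
y>0,\qquad y'+\mu y^2=(\mu-w')\,y^2>0,\qquad\lim_{t\to\infty}\big(y+|y'|\big)=0.
\end{equation}
Next we extend $b$. Set $R\equiv b(4)+1$. Notice that neither $y$ nor $R$ depends on $L$.

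\begin{lemma}\label{l:profile}
For every $L\geq8$, there are $\eta\in(0,1)$ and a smooth extension of $b$ to $[0,T]$, where $T\equiv L+\eta+\pi R/2$, such that
\begin{enumerate}
\item $b''\leq0$ and $0<b'\leq\frac12$ on $[4,L]$,
\item $b(t)=R\cos\big((t-L-\eta)/R\big)$ on $[L,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $b$ on $[L,T]$ by (2). As $\eta\to0$, the slope $b'(L)=\sin(\eta/R)$ tends to $0$, and $b(L)-b(4)$ tends to $1$. So for small $\eta>0$,
\begin{equation}
0<b'(L)<\frac{b(L)-b(4)}{L-4}<\frac12=b'(4).
\end{equation}
Both pieces of $b$ are concave near the ends of $[4,L]$, and the slope of the secant lies strictly between the slopes at the ends. Hence they can be joined by a smooth concave function on $[4,L]$. Its derivative lies between $b'(L)$ and $\frac12$, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small-mu}]
By Theorem~\ref{t:twisted}, we may take $\Sigma=\Sigma_\varphi$. With $b$ as in Lemma~\ref{l:profile}, the metric $g=dt^2+b^2\sigma_t$ has constant curvature $R^{-2}$ on $\{t\geq L\}$ and is smooth on $\Sigma_\varphi$. Fix a smooth cutoff function $\zeta$ with $\zeta(s)=1$ for $s\leq0$ and $\zeta(s)=0$ for $s\geq1$, and extend $f$ from the convex region by
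\begin{equation}
f'(t)\equiv\zeta(t-L)\cdot y(t),\qquad4\leq t\leq T.
\end{equation}
Since $R>1$, we have $L+1<T$. So $f$ is constant near $p_+$, and it is smooth on $\Sigma_\varphi$.

We check \eqref{e:mu-positive} in each region. On $\{t\leq4\}$, this was done in Subsection~\ref{ss:convex}. On the neck $\{4\leq t\leq L\}$ we have $f'=y$. By \eqref{e:y} and Lemma~\ref{l:profile}~(1), the three functions in \eqref{e:three} are positive there, so Lemma~\ref{l:warped} applies.

On the cap, $df$ is supported in $\{L\leq t\leq L+1\}$, where $|b'/b|\leq\tan1$. Therefore
\begin{equation}
\sup_{\{t\geq L\}}|\Hess_gf|_g\leq C\cdot\sup_{[L,L+1]}\big(y+|y'|\big),
\end{equation}
with $C$ independent of $L$. By \eqref{e:y}, the right side is smaller than $R^{-2}$ for sufficiently large $L$. Then $\sec_f>0$ on the cap, and the proof is complete.
\end{proof}

\section{Remarks on spaces of metrics and on pinching}
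\label{s:remarks}

\subsection{Paths of weighted metrics}

Hitchin \cite{Hitchin} also used the $\alpha$-invariant to distinguish components of the space of metrics of positive scalar curvature. This obstruction disappears as well in the presence of a density. We keep the notation $h_0$ and $F_0$ of Subsection~\ref{ss:model}.

\begin{proposition}\label{p:paths}
Let $n\geq8$ with $n\equiv0,1\pmod8$. There is a diffeomorphism $\psi$ of $S^n$ with the following properties:
\begin{enumerate}
\item The round metrics $h_0$ and $\psi^*h_0$ cannot be joined by a path of metrics of positive scalar curvature.
\item For every $0<\delta<1/2$, the pairs $(h_0,0)$ and $(\psi^*h_0,0)$ can be joined by a path of pointwise $\delta$-pinched pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorems~\ref{t:twisted} and~\ref{t:alpha}, there is an orientation-preserving diffeomorphism $\psi$ of $S^n$ such that the twisted $(n+1)$-sphere $\Sigma_\psi$ has nonzero $\alpha$-invariant. Property (1) holds for any such $\psi$ by \cite{Hitchin}.

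After an isotopy, $\psi$ is supported in a disc $D^{n-1}\times[t_1,t_2]\subset S^{n-1}\times(0,\pi)$. Cerf's pseudoisotopy theorem \cite{Cerf} implies that the natural map
\begin{equation}
\pi_1\Diff(D^{n-1},\partial)\longrightarrow\pi_0\Diff(D^n,\partial)
\end{equation}
is surjective for $n\geq6$. So after a further isotopy, $\psi$ also preserves the coordinate $t$, and hence $F_0\circ\psi=F_0$.

For $\lambda\in[0,1]$, the metrics $h_\lambda\equiv(1-\lambda)h_0+\lambda\psi^*h_0$ agree with $h_0$ in a fixed neighborhood of the two poles. Therefore $(h_\lambda,F_0)$ is an adapted pair with $\kappa=1$ and with $C_0$ independent of $\lambda$. By Proposition~\ref{p:pinching}, we can fix $S$ so large that all pairs
\begin{equation}\label{e:path}
(e^{SF_0}h_\lambda,SF_0),\qquad\lambda\in[0,1],
\end{equation}
are pointwise $\delta$-pinched. The model family \eqref{e:model} joins $(h_0,0)$ to the initial point of the path \eqref{e:path}. Its pullback by $\psi$ joins $(\psi^*h_0,0)$ to the final point. Both of these families are pointwise $\frac12$-pinched, which proves (2).
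\end{proof}

\subsection{Further questions}

The constant $1/2$ is the limit of our construction. Indeed, if $n\geq3$ and $(h,F)$ is fixed, then both bounds in \eqref{e:quadratic} are attained at any point where $dF\neq0$, so the pinching at that point tends to exactly $1/2$ as $S\to\infty$. We do not know whether an exotic sphere can be pointwise $\delta$-pinched for some $\delta\geq1/2$. We also do not know whether a closed simply connected manifold which is pointwise $\delta$-pinched for some $\delta>1/4$ must be homeomorphic to a sphere. If so, Theorem~\ref{t:main} would show that, for $n\geq5$ and $1/4<\delta<1/2$, these manifolds are exactly the homotopy spheres.

\end{document}
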